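\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Irreducible tensor products]{Irreducible tensor products for finite symplectic and unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using Fourier-Jacobi descents and see-saw dual pairs, we classify the irreducible tensor products of cross-characteristic representations of $\Sp_{2n}(3)$ and $\Sp_{2n}(5)$ for $n\ge 3$. We do the same for $\SU_d(2)$ and $\SU_d(3)$, $d\ge 15$, in every cross characteristic other than $2$ and, for odd $d$, $5$.
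\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $G$ be a finite quasi-simple group and $k$ an algebraically closed field. The tensor product problem asks for all pairs of simple $kG$-modules $A$, $B$ of dimension greater than one such that $A\otimes B$ is simple. Such a pair embeds $G$ in the stabilizer of a tensor decomposition, so the problem is part of the Aschbacher-Scott program on maximal subgroups of finite classical groups (see \cite{KL}). For alternating groups we refer to \cite{BK, Mo}, and for linear groups to \cite{KT}.

For groups of Lie type in cross characteristic, the basic result is due to K. Magaard and P. H. Tiep \cite{MT}. Among the groups $\Sp_{2n}(q)$, $q$ odd, and $\SU_d(q)$, they showed that simple tensor products can exist only for
\[
\Sp_{2n}(3),\quad \Sp_{2n}(5),\quad \SU_d(2),\quad \SU_d(3),
\]
and they found examples built from Weil modules. Further restrictions on the factors were obtained by G. Navarro and P. H. Tiep \cite{NT}. To our knowledge the problem has remained open for $q\le3$, even when $k=\mathbb{C}$. The purpose of this paper is to give complete lists for these four families, under the hypotheses of Theorem \ref{main}. The case $q=5$ is the easiest, and may overlap with \cite{NT}.

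Our method comes from the work of D. Liu and Z. Wang \cite{LW} on descents. They use see-saw pairs and first occurrence indices to replace a Bessel or Fourier-Jacobi problem by a similar problem for a smaller group. Tensoring with a Weil module is a problem of Fourier-Jacobi type. Descents do not inherit the simplicity of a product, but they inherit a certain operator identity, which we follow down to Witt index one. This bounds the first occurrence of the factors. A see-saw identity then reduces the problem to isometry groups in dimension at most three.

\subsection{Weil modules}
Let $F=\mathbb{F}_q$ have characteristic $p$, and let $k$ have characteristic $\ell\ne p$; we allow $\ell=0$. Fix a nontrivial character $\psi:F\to k^\times$. Let $E$ be either $F$, with $q$ odd, or $\mathbb{F}_{q^2}$. Write $u\mapsto\bar u$ for its involution and $\Tr:E\to F$ for the trace (both are the identity if $E=F$). Put $\Gamma=\{u\in E: u\bar u=1\}$.

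Let $W$ be a nondegenerate skew-Hermitian space over $E$ of dimension $d$ and Witt index $n$, with isometry group $G(W)$. Let $G$ be $\Sp(W)$ or $\SU(W)$. For a nondegenerate Hermitian space $V$ (a quadratic space if $E=F$), let $\omega_V=\omega_{W,V}$ be the Weil representation of $G(W)\times G(V)$ over $k$ \cite{Ger}. If $E=F$, we normalize it so that $\OO(V)$ permutes the standard basis of the Schr\"odinger model. For a character $\theta$ of a subgroup $\Delta\subset G(V)$, put
\[
\Theta_V(\theta)=\Big(\sum_{g\in\Delta}\theta(g)^{-1}g\Big)\omega_V .
\]
The \emph{Weil modules} are the $\Theta_V(\theta)$ with $\dim V=1$ and $\Delta=\Gamma$. We name them in two cases.
\begin{itemize}
\item For $\Sp_{2n}(q)$ there are two lines $V_j$, $j=1,2$. If $\ell\ne2$, they give $\xi_j=\Theta_{V_j}(1)$ and $\eta_j=\Theta_{V_j}(\mathrm{sgn})$, of dimensions $(q^n+1)/2$ and $(q^n-1)/2$.
\item For $\SU_d(2)$ and $\ell\ne3$, there are the self-dual module $\zeta_0=\Theta_V(1)$ and a dual pair $\zeta_1,\zeta_2$ of dimension $(2^d-(-1)^d)/3$.
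\end{itemize}

\subsection{Fourier-Jacobi descent}
For an isotropic $y\in W$ and $a\in F$, put $t_y(a)z=z+a\langle z,y\rangle y$ and $Z_y=\{t_y(a):a\in F\}$. Let $U$ be a totally isotropic subspace, $W_0=U^\perp/U$, and let $N(U)$ be the unipotent radical of the stabilizer of $U$. The groups $Z_y$, $y\in U$, generate an abelian group $Z(U)$. Its characters are $t_y(a)\mapsto\psi(aQ(y))$, where $Q$ is a Hermitian form on $U$. For a $kG$-module $A$, we write $A_Q$ for the eigenspace, and say that $Q$ \emph{occurs} in $A$ if $A_Q\neq0$.

If $V=(U,Q)$ is nondegenerate, then $N(U)$ acts on $A_Q$ through a Heisenberg group, so that
\[
A_Q=\omega_{W_0,V}\otimes\D_V(A).
\]
The \emph{Fourier-Jacobi descent} $\D_V(A)$ is a module for $(G(V)\times G(W_0))\cap G$. The functor $\D_V$ is exact, and $\D_{V_1\perp V_2}=\D_{V_2}\D_{V_1}$ up to a character. The largest $\dim V$ with $\D_V(A)\ne0$ is the \emph{rank} of $A$ (cf. \cite{GH}); it plays the role of the first occurrence index. In this dimension the transvections of $W_0$ act trivially on $\D_V(A)$, and we view it as a $G(V)$-module.

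\subsection{Main result}

\begin{theorem}\label{main}
Let $A$ and $B$ be simple $kG$-modules of dimension greater than one, where $\ell\neq p$.

(i) Let $G=\Sp_{2n}(3)$, $n\ge3$. Then $A\otimes B$ is simple if and only if $\ell\ne2$ and $\{A,B\}$ is one of
\[
\{\xi_i,\eta_j\},\quad \{S^2\xi_1,\eta_j\},\quad\{\wedge^2\eta_1,\xi_j\},\qquad i,j\in\{1,2\}.
\]

(ii) Let $G=\Sp_{2n}(5)$, $n\ge3$. Then $A\otimes B$ is simple if and only if $\ell\neq 2$ and $\{A,B\}=\{\xi_j,\eta_j\}$ for some $j$.

(iii) Let $G=\SU_d(q)$, $q\in\{2,3\}$, $d\ge15$. Assume that $\ell\neq2$, and that $\ell\ne5$ if $d$ is odd. Then $A\otimes B$ is simple if and only if $q=2$, $\ell\ne3$ and $\{A,B\}$ is $\{\zeta_0,\zeta_1\}$ or $\{\zeta_0,\zeta_2\}$.
\end{theorem}

We make no claim of novelty for the examples (see \cite{MT, MM}); the point is that there are no others. Comparing dimensions shows that no product in these lists is also a factor, which gives the following.

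\begin{corollary}
Under the hypotheses of Theorem \ref{main}, no simple $kG$-module is a tensor product of three modules of dimension greater than one.
\end{corollary}

We do not treat $\Sp_{2n}(2)$, the orthogonal groups, or the cases excluded in (iii). The restrictions on $\ell$ in (iii) are needed only in Lemma \ref{bottom}.

The plan of the paper is the following. Section \ref{s2} proves an inequality for the Harish-Chandra restriction of a simple tensor product. Section \ref{s3} collects what we need on theta lifts, and identifies some modules of small rank. Section \ref{s4} contains the descent argument. The symplectic and unitary cases of Theorem \ref{main} are proved in Sections \ref{s5} and \ref{s6}.

\section{Harish-Chandra restriction}\label{s2}

Fix isotropic vectors $x,x^*$ with $\langle x,x^*\rangle=1$. Let $W'$ be their orthogonal complement and $G'$ the corresponding subgroup of $G$. Let $P\subset G$ be the stabilizer of $Ex$, and $N=N_x$ its unipotent radical. Then $N/Z_x\cong W'$. An isotropic $w\in W'$ corresponds to the map $n(w)z=z+\langle z,w\rangle x+\langle z,x\rangle w$, and
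\begin{equation}\label{tt}
t_{y+bx}(a)=t_y(a)\,n(a\bar by)\,t_x(ab\bar b)
\end{equation}
for isotropic $y\in W'$ and $b\in E$. We write $\D_b$ for the descent attached to the form on $Ex$ with $Q(x)=b\neq0$. It is a module for $\widehat G=(\Gamma\times G(W'))\cap G$.

For $v\in W'$, let $A[v]$ be the subspace of $A^{Z_x}$ on which $N/Z_x$ acts by $w\mapsto\psi(\Tr\langle w,v\rangle)$. Thus $A^{Z_x}=\bigoplus_vA[v]$ and $A[0]=A^N$. We call $A$ \emph{anisotropic} if $A[v]=0$ for every nonzero isotropic $v$. We shall use the following facts.
\begin{itemize}
\item[(a)] If $n\ge2$, then $A[v]\neq0$ for some $v\ne0$ if and only if a hyperbolic plane occurs in $A$. Indeed, by \eqref{tt}, a form on $Ex+Ey$ is nondegenerate with $Q(x)=0$ exactly when its character is trivial on $Z_x$ and nontrivial on $n(Ey)$.
\item[(b)] Let $U\ni x$ be totally isotropic. Since all lines in $U$ are conjugate, $\dim A^{Z_x}/\dim A$ is a weighted average, over the forms $Q$ on $U$, of the proportion of lines on which $Q$ vanishes.
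\item[(c)] Except for $\SU_3(2)$, the group $G$ is generated by transvections. So it acts trivially on a module of rank $0$.
\end{itemize}

Let $\cO$ be a $P$-orbit of simple $kN$-modules of dimension $f$, and put
\[
p_\cO=|\cO|f^2/|N|,\qquad \kappa=[G:P]/|N|.
\]
Let $A_\cO$ be the $\cO$-isotypic part of $A$, and let $\cO^*$ be the dual orbit. The following count is in the spirit of \cite{MT}.

\begin{proposition}\label{ineq}
Suppose that $A\otimes B$ is simple, and that $\alpha=\dim A_\cO/\dim A$ and $\beta=\dim B_{\cO^*}/\dim B$ are nonzero. Then $\kappa\alpha\beta\ge p_\cO$. If $\kappa\alpha\beta<2p_\cO$, then $\Sigma=(A_\cO\otimes B_{\cO^*})^N$ is a simple $P/N$-module.
\end{proposition}

\begin{proof}
Put $C=A\otimes B$. Then $\Sigma$ is a direct summand of $C^N$ of dimension $\alpha\beta\dim C/(|\cO|f^2)$. If $\pi$ is a nonzero submodule or quotient of $\Sigma$, then $C$ is a quotient or submodule of $\Ind_P^G\pi$. Hence $\dim C\le[G:P]\dim\pi$. Apply this to $\Sigma$ itself or, if $\Sigma$ is not simple, to a proper submodule and the corresponding quotient.
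\end{proof}

\section{Theta lifts and see-saw pairs}\label{s3}

We recall the standard properties of $\omega_V$ (see \cite{Ger} and \cite[Chap. 2]{MVW}). The formulas have coefficients in $\mathbb{Z}[1/p,e^{2\pi i/p}]$, so they hold over $k$. We have $\omega_{V_1\perp V_2}=\omega_{V_1}\otimes\omega_{V_2}$ and $\omega_V^*=\omega_{-V}$. For a hyperbolic plane $H$, the $G$-module $\omega_H$ is the permutation module $k[W]$. The mixed model is
\begin{equation}\label{mixed}
\omega_{W,V}=\bigoplus_{\varphi\in\Hom(U,V)}\delta_\varphi\otimes\omega_{W_0,V}.
\end{equation}
The group $N(U)$ preserves each summand and acts trivially on the one with $\varphi=0$. The group $Z(U)$ acts on the summand $\varphi$ through the pull-back of the form of $V$. The groups $\mathrm{GL}(U)$, $G(W_0)$ and $G(V)$ act in the obvious way, up to characters. There is a similar model with the roles of $W$ and $V$ exchanged.

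Let $\dim V\le n$. By \eqref{mixed}, $\D_V(\omega_V)$ is the regular bimodule $k[G(V)]$, up to a character. The see-saw formed by $(G,G(V))$ and $(G\times G,G(V_1)\times G(V_2))$, where $V=V_1\perp V_2$, therefore gives
\begin{equation}\label{seesaw}
\D_V\big(\Theta_{V_1}(\theta_1)\otimes\Theta_{V_2}(\theta_2)\big)\cong\Ind_{G(V_1)\times G(V_2)}^{G(V)}(\theta_1\boxtimes\theta_2)
\end{equation}
for characters $\theta_i$ of $G(V_i)$. This holds up to duality and a fixed twist, neither of which will matter.

\begin{lemma}\label{theta}
Let $1\le r=\dim V\le n$.

(i) A composition factor $X$ of $\omega_V$ has rank at most $r$. If it has rank $r$, then $\D_V(X)$ is simple.

(ii) If $V$ is anisotropic, then $\omega_V$ has no nonzero submodule or quotient of rank $0$.

(iii) The Weil modules are simple over $G(W)$, and also over $G$ unless $G=\SU_2(q)$.

(iv) If $r\ge2$ and $\ell\nmid|\Gamma|$, then $\omega_V$ has no composition factor of rank $r-1$.

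(v) If $E=F$, $\ell\ne2$ and $V$ is an anisotropic plane, then $\Theta_V(\tau)$ is simple for every character $\tau$ of $\OO(V)$.
\end{lemma}

\begin{proof}
(i) The bound follows from \eqref{mixed}. Let $J$ run through a composition series of right ideals of $k[G(V)]$. The submodules $J\omega_V$ filter $\omega_V$, and each layer has a simple descent.

(ii) The $Z_x$-fixed vectors form the summand $\delta_0\otimes\omega_{W',V}$. The Weyl element exchanging $Ex$ and $Ex^*$ acts by a Fourier transform, so no nonzero vector of this summand is fixed by $Z_{x^*}$. For quotients, use duality.

(iii) A Weil module has one-dimensional descents. So the stabilizer of $Ex$ acts irreducibly on the sum of its nontrivial $Z_x$-eigenspaces, and it has exactly one composition factor of positive rank. It is both a submodule and a quotient of $\omega_V$, so (ii) applies.

(iv) A descent of $\omega_V$ in dimension $r-1$ is a direct sum of Weil modules. By (iii), it has no composition factor of rank $0$.

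(v) The module $\Theta_V(\tau)$ has exactly one composition factor of rank $2$, and none of rank $1$. Now use (ii).
\end{proof}

Thus a subquotient $M$ of $\omega_V$ of rank $r$ is simple if and only if $\D_V(M)$ is simple and $M$ has no nonzero submodule or quotient of smaller rank.

Part (i) of the next proposition is due to Guralnick, Magaard, Saxl and Tiep \cite{GMST}. We include a proof because the same argument gives part (ii).

\begin{proposition}\label{glue}
Let $A$ be a simple $kG$-module.

(i) Suppose that $G=\Sp_{2n}(q)$, $n\ge2$, or $G=\SU_d(q)$, $d\ge 6$. If $A$ has rank $1$, then it is a Weil module.

(ii) Suppose that $G=\Sp_{2n}(3)$, $n\ge3$, $\ell\neq2$, and that $A$ is anisotropic of rank $2$. Let $V$ be the anisotropic plane. If $\dim\D_V(A)=1$ and $\D_b(A)$ is a simple $G'$-module for some $b$, then $A\cong\Theta_V(\tau)$ for a character $\tau$ of $\OO(V)$.
\end{proposition}

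\begin{proof}
In case (i), choose $b$ with $\D_b(A)\ne0$. As $G'$ acts trivially on $\D_b(A)$, there are a Weil module $D\subset\omega_V$, $V=\langle b\rangle$, and a $\widehat G$-embedding $\D_b(D)\to\D_b(A)$. In case (ii), choose $D=\Theta_V(\tau)$ with $\D_V(D)\cong\D_V(A)$. By (i), $\D_b(D)$ and $\D_b(A)$ are Weil modules of $G'$. They have the same descent as a module for $\Gamma\times\Gamma$, so they are isomorphic over $\widehat G$. In both cases $D$ is simple, and by (a), $N$ acts trivially on $A^{Z_x}$ and on $D^{Z_x}$.

For an isotropic $y\ne0$, let $e_y$ be the idempotent of $Z_y$ for the character $t_y(a)\mapsto\psi(ab)$. The embedding gives a nonzero $\widehat GN$-map $f_x=e_xf_xe_x:D\to A$. Put $f_{gx}=gf_xg^{-1}$ for $g\in G$, and note that $f_{ux}=f_x$ for $u\in\Gamma$. We claim that
\begin{equation}\label{comp}
e_xf_y=f_xe_y\qquad\text{for all isotropic }y\neq 0.
\end{equation}

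This is clear if $y\in Ex$. Suppose that $x,y$ span a totally isotropic plane. We must show that $f_x=f_y$ on $D_Q$ whenever $Q(x)=Q(y)=b$. If $Q$ has a radical $Ez$, then an element of $N_z$ maps some $ux$ to $y$, and $N_z$ acts trivially on $D_Q$ and $A_Q$. If $Q$ is nondegenerate and $D_Q\ne0$, then we are in case (ii), and an element of $\OO(Q)$ maps $x$ to $y$. This element commutes with $f_x$ on $D_Q$, because $\D_V(D)$ and $\D_V(A)$ afford the same character. So \eqref{comp} holds for orthogonal pairs.

Now suppose that $\langle x,y\rangle\ne0$, and let $W_1$ be the orthogonal complement of $x,y$. For an isotropic $z\ne0$ in $W_1$, the previous case gives
\[
e_xf_ye_z=f_ze_xe_y=f_xe_ye_z .
\]
So $e_xf_y-f_xe_y$, which commutes with $G\cap G(W_1)$, factors through a quotient $M$ of $e_yD$ killed by every $e_z$. By \eqref{mixed}, $e_yD$ is a direct summand of a sum of copies of $\omega_{W_1,V}$. Every composition factor of $\omega_{W_1,V}$ of positive rank has rank $\dim V$, by Lemma \ref{theta}(iv), and hence is not killed by $e_z$. So $M$ has rank $0$, and $M=0$ by Lemma \ref{theta}(ii). This proves \eqref{comp}.

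Let $Y\subset D\oplus A$ be the sum of the graphs of the maps $f_y|_{e_yD}$. It is a $G$-submodule, and by \eqref{comp}, $e_xY$ is the graph of $f_x|_{e_xD}$. So $Y\cap A$ is killed by $e_x$, and is therefore zero. Thus $Y$ is the graph of an isomorphism $D\to A$.
\end{proof}

\section{Descent of a tensor factor}\label{s4}

The goal of this section is the following statement.

\begin{proposition}\label{key}
Let $G$ and $\ell$ be as in Theorem \ref{main}. If $B$ is a Weil module and $A\otimes B$ is simple, then $A$ is anisotropic.
\end{proposition}

In the three lemmas below, $E$ and $q$ are as in Theorem \ref{main}, but $W$ is any space with $n\ge 1$ and $A$ is any $kG$-module. Let $B=\Theta(\theta)\subset\omega=\omega_V$, where $V=E$ is a line.

For an isotropic $y\in W$, let $\rho(y)$ be the corresponding Heisenberg operator on $\omega$. These operators are linearly independent, and $g\rho(y)g^{-1}=\rho(gy)$ for $g\in G(W)$. In the mixed model $\omega=\bigoplus_{s\in E}\delta_s\otimes\omega'$ they act as follows.
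\begin{itemize}
\item For isotropic $y\in W'$, the operator $\rho(y+bx)$ acts on $\delta_s\otimes\omega'$ by $\psi_s(b)\rho'(y)$. Here $s\mapsto\psi_s$ identifies $E$ with its character group.
\item For $y\notin x^\perp$, the operator $\rho(y)$ shifts $s$ by a nonzero amount determined by $\langle y,x\rangle$. If $y\in Ex^*$, it does nothing else.
\end{itemize}
The component of $B$ at $s=0$ is a module $B'=\Theta(\theta')\subset\omega'$, and $\delta_0\otimes B'\subset B$. Its component at any $s\ne0$ is all of $\omega'$.

For $a\in F^\times$, put
\[
\Phi_a=\sum_{y\text{ isotropic}}t_y(a)\otimes\rho(y)\in\End(A\otimes\omega),
\]
where $y=0$ is included. This operator commutes with $G$. Since $t_{uy}=t_y$ for $u\in\Gamma$, it also commutes with $1\otimes\Gamma$, and so it preserves $A\otimes B$.

\begin{lemma}\label{desc}
Suppose that $\Phi_a$ acts on $A\otimes B$ by a scalar $c$.

(i) For each $b\in F^\times$, the operator $\Phi_a$ of $W'$ acts on $\D_b(A)\otimes B'$ by $c/\gamma$, where $\gamma\neq0$ is a Gauss sum.

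(ii) On $A[v]\otimes B'$ one has $\sum_{y\perp v}t_y(a)\otimes\rho'(y)=c/|E|$, where $y$ runs over isotropic vectors of $W'$.

(iii) Let $v\ne0$ be isotropic with $A[v]\neq0$. If $n\ge3$, then $c=0$. If $c=0$, then $Z_v$ acts trivially on $A[v]$.
\end{lemma}

\begin{proof}
Apply $\Phi_a$ to $A\otimes\delta_0\otimes B'$ and take the component at $s=0$. This gives
\begin{equation}\label{compress}
\sum_{y\in W'\text{ isotropic}}\Big(\sum_{h\in E}t_{y+hx}(a)\Big)\otimes\rho'(y)=c\quad\text{on }A\otimes B'.
\end{equation}
The forms occurring in the Heisenberg factor $\omega_{W',\langle b\rangle}$ have rank one and take the value $b$ at $x$. So the inner sum acts on this factor by $\gamma=\sum_h\psi(abh\bar h)$, and on $\omega_{W',\langle b\rangle}\otimes\D_b(A)$ by $\gamma\otimes t_y(a)$. This proves (i). By \eqref{tt}, the inner sum acts on $A[v]$ by $|E|t_y(a)$ if $y\perp v$, and by $0$ otherwise. This proves (ii).

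For (iii), write $\omega'=\bigoplus_s\delta_s\otimes\omega''$ in the mixed model for $v$, and take the component of (ii) at some $s\neq0$. The operators $\rho''(y)$ are linearly independent, so on $A[v]$ we have
\[
\sum_{h\in E}\psi_s(h)\,t_{y+hv}(a)=\begin{cases}c/|E|&\text{if }y=0,\\0&\text{if }y\ne0,\end{cases}
\]
for isotropic $y\in v^\perp/Ev$. On an eigenvector of $Z(Ev+Ey)$ with $Q(v)\ne0$, the left side is a Gauss sum times a root of unity, hence nonzero. So $Z_v$ acts trivially on $A[v]$ if $c=0$, or if some $y\ne0$ exists. The latter holds when $n\ge3$, and then the equation for $y=0$ gives $c=0$.
\end{proof}

\begin{lemma}\label{jac}
If $\Phi_a=0$ on $A\otimes B$, then $A^N=0$.
\end{lemma}

\begin{proof}
Let $e$ be the projection onto $A^N$, and put $T(h)=e\,t_{x^*}(h)$ on $A^N$, for $h\in F^\times$. By the Bruhat decomposition in $\mathrm{SL}_2$, we have $T(h)m=ew_hm$, where $w_h$ conjugates $N$ to the opposite radical $N^-$. By \cite{HL}, $e:A^{N^-}\to A^N$ is bijective, so $T(h)$ is invertible. Moreover $T(-h)=T(h)\iota$, where $\iota$ is an involution.

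Let $m\in A^N$, $s\ne0$ and $w\in\omega'$. Apply $\Phi_a$ to $m\otimes\sum_{u\in\Gamma}\theta(u)^{-1}u(\delta_s\otimes w)$, take the component at $s$, and apply $e$. The term $u=1$ vanishes, because $\sum_h\psi_s(h)=0$.

For $u\ne1$, the vectors $y$ which contribute form a free $N$-orbit. It contains a vector $y_u\in Ex^*$ which is a fixed multiple of $(1-u)sx^*$, and $e\,t_y(a)m$ is constant on it. The sum of the $\rho(y)$ over this orbit commutes with $N$. So by Schur's lemma, its restriction to $\delta_{us}\otimes\omega'$ is a multiple of $u^{-1}$. The multiple is $|N|\,\mathrm{tr}(u|\omega')/\dim\omega'$, up to a character of $\Gamma$. For $u\ne1$, the trace $\mathrm{tr}(u|\omega')$ is a fixed sign times a character of $\Gamma$ \cite{Ger}. Altogether,
\[\sum_{u\ne1}\chi(u)\,T\big(h(1-u)(1-\bar u)\big)m=0
\]
for some $h\in F^\times$ and some character $\chi$ of $\Gamma$.

If $E=F$, there is a single term. If $E=\mathbb{F}_4$, the operator is $-T(h)$ or $2T(h)$. If $E=\mathbb{F}_9$, it is $-T(h)$ or $T(h)(1\pm2\iota)$, and $(1+2\iota)(1-2\iota)=-3$. In each case it is invertible, so $m=0$.
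\end{proof}

\begin{lemma}\label{bottom}
Assume that $\ell\ne2$ or that $E=F=\mathbb{F}_3$. If $d$ is odd, assume also that $\ell\ne5$. If $\Phi_a=0$ on $A\otimes B$ for all $a\in F^\times$, then $A=0$.
\end{lemma}

\begin{proof}
Suppose that $A\ne0$. If $n\ge2$, then Lemma \ref{jac} and (c) show that some $\D_b(A)$ is nonzero. By Lemma \ref{desc}(i), it satisfies the same hypothesis. So we may lower $d$ by $2$ whenever $n\ge2$.

$\bullet$ First suppose that $n=1$, $\ell\ne2$ and $A^{Z_x}=0$. If $B'\ne0$, then \eqref{compress} says that $\sum_ht_{hx}(a)=0$ on $A$. This is impossible, because the eigenvalues of this operator are Gauss sums. So $B'=0$. Hence $\sum_{h\in E}\rho(hy)=0$ on $B$ for every isotropic $y\ne0$. Also $\sum_{a\ne0}t_y(a)=-1$ on $A$. If $\nu$ is the number of isotropic lines, we get
\[
0=\sum_{a\ne0}\Phi_a=q-1+\nu=\begin{cases}2q&\text{if }d=2,\\q(q^2+1)&\text{if }d=3.\end{cases}
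\]
This contradicts the assumptions on $\ell$.

$\bullet$ Suppose that $d$ is even. We may assume that $d=2$. Then $N=Z_x$, so if $\ell\neq2$, Lemma \ref{jac} puts us in the first case. If $\ell=2$, then $G=\Sp_2(3)$ and $\dim B=1$. We may replace $A$ by a simple submodule, which has dimension one. The four lines of $W$ are conjugate, so they contribute the same scalar to $\Phi_1$. Hence $\Phi_1=1$, a contradiction.

$\bullet$ Suppose that $d$ is odd. Only $d\geq5$ will be needed, and then we may assume that $d=5$. Let $v\in W'$ be non-isotropic, so that $\omega'=\omega_{Ev}\otimes\omega_{v^\perp}$. The components of $B'$ in the second factor span a nonzero $G(v^\perp)$-submodule of $\omega_{v^\perp}$. By Lemma \ref{theta}(ii), it contains a $\Gamma$-eigenvector supported on $s\ne0$. Such a vector lies in a Weil module, so by Lemma \ref{theta}(iii) the submodule contains a Weil module. Now Lemma \ref{desc}(ii) and the case $d=2$ give $A[v]=0$.

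By Lemma \ref{jac}, $A^{Z_x}$ is therefore the sum of the $A[v]$ with $v$ nonzero and isotropic. We claim that no form of rank one occurs in $A$ on a totally isotropic plane. Otherwise we may take the plane to be $Ex+Ey$, with radical $Ex$. An eigenvector then has components only in those $A[v]$ with $v\perp y$. Since $\dim W'=3$, this forces $v\in Ey$. By Lemma \ref{desc}(iii), $Z_y$ acts trivially on these components, a contradiction.

It follows that the nonzero module $\D_1(A)$ has no vector fixed by a transvection subgroup. This puts us in the first case, with $d=3$.

Finally, the case $d=3$ is used only through the first case, where $A^{Z_x}=0$; the lemma is applied, and claimed, only for $d\neq 3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Suppose that $A$ is not anisotropic. By Schur's lemma, each $\Phi_a$ is a scalar on $A\otimes B$, and this scalar is zero by Lemma \ref{desc}(iii). This contradicts Lemma \ref{bottom}, unless $G=\Sp_{2n}(5)$ and $\ell=2$.

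In that case $\omega$ has composition factors $B$, $B$, $k$. So $A\otimes\omega$ has composition factors $A\otimes B$, $A\otimes B$, $A$, and $\dim\End_G(A\otimes\omega)\le5$. On the other hand $\End(\omega)\cong k[W]$, whence
\[
\End_G(A\otimes\omega)\cong k\oplus\End_{G'N}(A).
\]
By (a), all five characters of $Z_x$ occur in $A$. Their eigenspaces are stable under $G'N$, so the right side has dimension at least $6$.
\end{proof}

\section{Symplectic case of Theorem \ref{main}}\label{s5}

In this section $G=\Sp_{2n}(q)$, with $q\in\{3,5\}$ and $n\ge3$. Note that $A\otimes B$ is not simple if $A\cong B$ or $A\cong B^*$.

\subsection{Reduction to the basic case}

\begin{lemma}\label{red}
If $A\otimes B$ is simple, then one factor is a Weil module, and the other is anisotropic of rank at most $2$.
\end{lemma}

\begin{proof}
The Heisenberg representations of $N$ form two orbits, each with $p_\cO=(q-1)/2q$, and $\kappa<q/(q-1)$. Suppose that both factors have rank at least $2$. Then both orbits occur in both factors. Let $\alpha_0,\beta_0$ be the proportions of $A$, $B$ fixed by $Z_x$. Proposition \ref{ineq} and the Cauchy-Schwarz inequality give
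\[
\sqrt{(1-\alpha_0)(1-\beta_0)}>\sqrt2\,(q-1)/q .
\]
This is absurd for $q=5$. For $q=3$, every ternary form vanishes on one of the $13$ lines. So $\alpha_0,\beta_0\ge1/13$ by (b), whereas $12/13<2\sqrt2/3$.

Hence one factor has rank $1$, and is a Weil module by Proposition \ref{glue}. The other is anisotropic by Proposition \ref{key}. By (a), it has rank at most $2$.
\end{proof}

\subsection{Two Weil factors}
Let $A$ and $B$ be Weil modules for lines $V_1$ and $V_2$, and put $V=V_1\perp V_2$. The index of $\OO(V_1)\times\OO(V_2)$ in the dihedral group $\OO(V)$ is $(q-1)/2$ if $V$ is split, and $(q+1)/2$ otherwise. If $q=5$ and $V_1\not\cong V_2$, the index is $3$. Then \eqref{seesaw} is reducible, and so is $A\otimes B$ by Lemma \ref{theta}(i).

Discard this case and the pairs with $A\cong B$ or $A\cong B^*$. Nothing is left if $\ell=2$. If $\ell\ne2$, we are left with the pairs $\{\xi_i,\eta_j\}$ listed in Theorem \ref{main}. For these, either the index is $1$, or it is $2$ and the exchange of the two lines moves $1\boxtimes\mathrm{sgn}$. So \eqref{seesaw} is simple. There is no composition factor of rank $1$ by Lemma \ref{theta}(iv), and no trivial submodule or quotient because $A\not\cong B^*$. Hence $A\otimes B$ is simple.

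\subsection{A factor of rank two}
Let $B=\Theta_{V_2}(\theta)$ with $V_2=\langle b\rangle$, and let $A$ be anisotropic of rank $2$. Let $V_1$ be the anisotropic plane, and put $V=V_1\perp V_2$ and $C=A\otimes B$.

\begin{lemma}\label{rank2}
If $C$ is simple, then $q=3$, $\ell\ne2$, and $A\cong\Theta_{V_1}(\tau)$ for a character $\tau$ of $\OO(V_1)$.
\end{lemma}

\begin{proof}
Each orthogonal decomposition of $V$ of type $V_1\perp V_2$ writes the form as $Q=Q_1+Q_2$, and contributes $A_{Q_1}\otimes B_{Q_2}$ to $C_Q$. By \eqref{mixed}, $C$ therefore has rank $3$, and
\begin{equation}\label{dim}
\dim\D_V(C)\ge\tfrac12q(q-1)\dim\D_{V_1}(A).
\end{equation}

The $G'$-module $\D_{-b}(A)\cong\D_{-b}(A)\otimes\D_b(B)$ is a direct summand of $C^N$, and it has rank $1$. Let $X$ be a simple submodule or quotient of it. Then $C$ is a composition factor of $\Ind_{G'N}^GX$. If $X$ were trivial, $C$ would occur in $k[W]=\omega_H$, and would have rank at most $2$. So $X$ is a Weil module, by Proposition \ref{glue}(i).

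By \eqref{mixed}, $\Ind_{G'N}^GX$ is then a subquotient of $\omega_{V_0}\otimes k[W]=\omega_{V_0\perp H}$ for some line $V_0$. By Lemma \ref{theta}(i), $\D_V(C)$ is a simple module for $\OO(V)=\{\pm1\}\times\mathrm{PGL}_2(q)$. Its dimension is at most $6$ if $q=5$, at most $3$ if $q=3$, and at most $2$ if $q=3$ and $\ell=2$. Comparing with \eqref{dim}, we get $q=3$, $\ell\ne2$ and $\dim\D_{V_1}(A)=1$.

Thus $\D_{-b}(A)$ has exactly one nontrivial composition factor. We saw that it has no trivial submodule or quotient, so it is simple. Now apply Proposition \ref{glue}(ii).
\end{proof}

It remains to take $q=3$, $\ell\ne2$ and $A=\Theta_{V_1}(\tau)$. Here $V_1\cong\langle b,b\rangle\cong\langle-b,-b\rangle$. Let $\tau_+$ and $\tau_-$ be the values of $\tau$ on the reflections in vectors of norm $b$ and $-b$, and put $\epsilon=\theta(-1)$.

The group $\OO(V)$ consists of the signed permutations of three coordinates. If $\tau_+\ne\epsilon$, then \eqref{seesaw} is a sum of three distinct characters of the diagonal subgroup, permuted transitively, so it is simple. If $\tau_+=\epsilon$, it is a twisted permutation module of $S_3$, so it is reducible.

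The module $C$ has no composition factor of rank $2$ by Lemma \ref{theta}(iv), and no trivial submodule. For a Weil module $X$, we have $\Hom_G(X,C)=\Hom_G(X\otimes B^*,A)$ and $B^*=\Theta_{\langle-b\rangle}(\theta)$. By \eqref{seesaw}, this space is zero unless $X=\Theta_{\langle-b\rangle}(\theta')$ and $\tau$ restricts to $\theta'\boxtimes\theta$. In that case $A$ is a direct summand of $X\otimes B^*$. So $C$ has a submodule of rank $1$ if and only if $\tau_-=\epsilon$.

The dual of $C$ is of the same form, with $\tau_+$ and $\tau_-$ exchanged. We conclude that $C$ is simple if and only if
\[
\tau_+=\tau_-=-\epsilon .
\]
That is, either $\tau=1$ and $B=\eta_j$, or $\tau=\det$ and $B=\xi_j$. In $\omega_{V_1}=\omega_{\langle b\rangle}\otimes\omega_{\langle b\rangle}$, the exchange of the factors is a reflection in a vector of norm $-b$. Hence $\Theta_{V_1}(1)=S^2\xi_j$ and $\Theta_{V_1}(\det)=\wedge^2\eta_j$ for either $j$. This proves parts (i) and (ii) of Theorem \ref{main}. \qed

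\section{Unitary case of Theorem \ref{main}}\label{s6}

In this section $G=\SU_d(q)$ and $\ell$ are as in Theorem \ref{main}(iii). Put $m=d-2\ge13$.

\subsection{Reduction to the basic case}
Let $\cO_1$ be the orbit of Heisenberg representations of $N$, and let $\cO_2$ be the orbit of characters given by nonzero isotropic vectors. Write $\alpha_i,\beta_i$ for the proportions of $A$, $B$ belonging to $\cO_i$.

\begin{lemma}\label{ured}
If $A\otimes B$ is simple, then one factor is anisotropic. Moreover $\alpha_1,\beta_1>0.49$, and $\D_1(A)$ and $\D_1(B)$ are simple $\widehat G$-modules.
\end{lemma}

\begin{proof}
The space $W$ has $(q^d-(-1)^d)(q^{d-1}+(-1)^d)$ nonzero isotropic vectors, and $|N|=q^{2m+1}$. Hence
\[
\kappa\le\frac{1.001}{1-q^{-2}},\qquad p_{\cO_1}=1-q^{-1},\qquad p_{\cO_2}\ge0.999\,q^{-2}.
\]
If neither factor is anisotropic, Proposition \ref{ineq} gives
\[
1\ge\sqrt{\alpha_1\beta_1}+\sqrt{\alpha_2\beta_2}\ge\big(\sqrt{p_{\cO_1}}+\sqrt{p_{\cO_2}}\big)/\sqrt\kappa>1.04,
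\]
which is absurd.

A Hermitian form of rank $j$ on $E^n$ is nonzero on a proportion $(1-q^{-1})(1-(-q)^{-j})/(1-q^{-2n})$ of the lines. By (b), $\alpha_1,\beta_1\le1.001(1-q^{-2})$. So $\kappa\alpha_1\beta_1\ge p_{\cO_1}$ implies $\alpha_1,\beta_1>0.49$. We also get $\kappa\alpha_1\beta_1<2p_{\cO_1}$, so the module $\Sigma$ of Proposition \ref{ineq} is simple. Up to a twist, it is induced from the $\widehat G$-module $\D_1(A)\otimes\D_{-1}(B)$. Hence both descents are simple; note that $\D_{-1}(B)$ is conjugate to $\D_1(B)$.
\end{proof}

\subsection{Vanishing of higher descents}

\begin{lemma}\label{trans}
If $A$ is anisotropic, then no transvection subgroup of $G(V)$ has a nonzero fixed vector on $\D_V(A)$. Consequently $A$ has rank at most $3$.
\end{lemma}

\begin{proof}
Write $V=(U,Q)$ as $(Ex+Ey)\perp U_1$, with $Q(x)=Q(y)=0$. Let $y^*$ be the vector dual to $y$, and let $T\subset G(V)$ be the transvection subgroup with axis $x$. Suppose that $T$ fixes a nonzero vector of $\D_V(A)$. Tensor it with a nonzero vector in the summand $\delta_0$ of the mixed model of $\omega_{W_0,V}$ for $Ex\subset V$. We obtain a nonzero vector $\mu\in A_Q$ fixed by $T$ and by the subgroup $W_0$ of $N/Z_x$.

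Let $v$ be such that $\mu$ has a nonzero component in $A[v]$. Then $v$ is orthogonal to $W_0$ and to $U_1$. So $v\in hy+h'y^*+U_1$, where $h'\ne0$ is determined by $Q(x,y)$. By \eqref{tt}, $T=\{n(\lambda h'y^*):\lambda+\bar\lambda=0\}$. The element $n(\lambda h'y^*)$ acts on $A[v]$ by
\[
\psi\big(\lambda(h\bar h'-h'\bar h)\big)=\psi(\lambda\langle v,v\rangle).
\]
So $v$ is isotropic and nonzero, a contradiction.

If $\dim V\ge4$, then $V$ contains a totally isotropic plane. Every Hermitian form on this plane has a nontrivial zero. So every nonzero $G(V)$-module has a nonzero vector fixed by some transvection subgroup, and hence $\D_V(A)=0$.
\end{proof}

\begin{lemma}\label{weil}
Let $A$ be simple, nontrivial and anisotropic. If $A'=\D_1(A)$ is a simple $\widehat G$-module and $\alpha_1>0.49$, then $A$ is a Weil module.
\end{lemma}

\begin{proof}
By Proposition \ref{glue} and Lemma \ref{trans}, it suffices to exclude the ranks $2$ and $3$.

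$\bullet$ Suppose that $A$ has rank $2$. Then $A'$ lies over a Weil module of $G'$. That module extends to $\widehat G$, and $\widehat G/G'$ is cyclic. Hence $\dim A'\le(q^m+q)/(q+1)$, and
\[
\dim A_{\cO_1}=(q-1)q^m\dim A'\le(q-1)q^m\,\frac{q^m+q}{q+1}.
\]
By (a), $A[v]\ne0$ for some non-isotropic $v$, and hence for all of them. There are at least $(q-1)q^{m-1}(q^m-1)$ such vectors, which is more than $1.3\dim A_{\cO_1}$. So $\alpha_1<1/2.3<0.49$, a contradiction.

$\bullet$ Suppose that $A$ has rank $3$. Write $V=\langle1\rangle\perp H$, where $H=Ex_2+Ex_3$ and $Q(x_2)=Q(x_3)=0$. Put $\tau=\D_V(A)$, and let $\Gamma\subset G(V)$ act on the first summand. By Lemma \ref{trans}, the unipotent radical of a Borel subgroup of $G(V)$ acts on $\tau$ through Heisenberg representations. The group $\Gamma$ acts nontrivially on this radical modulo its center, so it does not act on $\tau$ by scalars. We show that it does.

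Let $S=Ex_2+Ex_3+Ex_3^*\subset W'$. Let $K$ be the group of all $(u,g)\in\widehat G$ such that $g$ fixes $S$ pointwise, and put $K_1=K\cap G'$. Then $K/K_1\cong\Gamma$. The eigenspace $A'_H$ is $\omega_{W_0,H}\otimes\tau=k[W_0]\otimes\tau$. Its subspace $\delta_0\otimes\tau$ is fixed by $K_1$, and $\Gamma$ acts on it through $\tau$, up to a character. In the same way $(A'^*)^{K_1}\ne0$. Choose a $\Gamma$-eigenvector $\lambda$ in the latter space, say $\lambda\circ\gamma=\chi(u)\lambda$ for $\gamma\in K$ lying over $u$.

Let $g\in\widehat G$. The subspace $S+g^{-1}S$ has dimension at most $6$, and $m\geq13$. So its orthogonal complement in $W'$ contains a non-isotropic vector. Using reflections in this vector, we see that every $u\in\Gamma$ lifts to some $\gamma\in K\cap g^{-1}Kg$. For $\mu\in(A')^{K_1}$, this gives
\[
\lambda(g\,u\mu)=\lambda\big((g\gamma g^{-1})g\mu\big)=\chi(u)\lambda(g\mu).
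\]
As $g$ is arbitrary and $A'$ is simple, $u\mu=\chi(u)\mu$. So $\Gamma$ acts on $\tau$ by scalars, a contradiction.
\end{proof}

\subsection{Two Weil factors}
Suppose that $A\otimes B$ is simple. By Lemmas \ref{ured} and \ref{weil}, one factor is a Weil module. The other is anisotropic by Proposition \ref{key}, so it is also a Weil module by Lemma \ref{weil}. By Lemma \ref{theta}(i), the module \eqref{seesaw} for $G(V)=\mathrm{U}_2(q)$ is simple.

Its dimension is $q(q-1)$, whereas simple $\mathrm{U}_2(q)$-modules have dimension at most $q+1$. Hence $q=2$. Since $A\not\cong B$, the group $\Gamma$ has two distinct characters, so $\ell\ne3$. Since $A\not\cong B^*$, the pair is $\{\zeta_0,\zeta_1\}$ or $\{\zeta_0,\zeta_2\}$.

Conversely, for these two pairs the exchange of the two lines moves $\theta_1\boxtimes\theta_2$, so \eqref{seesaw} is simple. There is no composition factor of rank $1$ by Lemma \ref{theta}(iv), and no trivial submodule or quotient because $A\not\cong B^*$. Hence $A\otimes B$ is simple. This proves part (iii) of Theorem \ref{main}. \qed

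\begin{thebibliography}{GMST}

\bibitem[BK]{BK} C. Bessenrodt and A. Kleshchev, \emph{On Kronecker products of complex representations of the symmetric and alternating groups}, Pacific J. Math. 190 (1999).

\bibitem[Ger]{Ger} P. G\'erardin, \emph{Weil representations associated to finite fields}, J. Algebra 46 (1977).

\bibitem[GMST]{GMST} R. Guralnick, K. Magaard, J. Saxl and P. H. Tiep, \emph{Cross characteristic representations of symplectic and unitary groups}, J. Algebra 257 (2002).

\bibitem[GH]{GH} S. Gurevich and R. Howe, \emph{Small representations of finite classical groups}, in: Representation Theory, Number Theory, and Invariant Theory, Progr. Math. 323, Birkh\"auser, 2017.

\bibitem[HL]{HL} R. B. Howlett and G. I. Lehrer, \emph{On Harish-Chandra induction and restriction for modules of Levi subgroups}, J. Algebra 165 (1994).

\bibitem[KL]{KL} P. Kleidman and M. Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge Univ. Press, 1990.

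\bibitem[KT]{KT} A. Kleshchev and P. H. Tiep, \emph{Representations of the general linear groups which are irreducible over subgroups}, Amer. J. Math. 132 (2010).

\bibitem[LW]{LW} D. Liu and Z. Wang, \emph{Descents of unipotent cuspidal representations of finite classical groups}, arXiv preprint, 2019.

\bibitem[MM]{MM} K. Magaard and G. Malle, \emph{Irreducibility of alternating and symmetric squares}, Manuscripta Math. 95 (1998).

\bibitem[MT]{MT} K. Magaard and P. H. Tiep, \emph{Irreducible tensor products of representations of finite quasi-simple groups of Lie type}, in: Modular Representation Theory of Finite Groups, de Gruyter, 2001.

\bibitem[MVW]{MVW} C. M{\oe}glin, M.-F. Vign\'eras and J.-L. Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. 1291, Springer, 1987.

\bibitem[Mo]{Mo} L. Morotti, \emph{Irreducible tensor products for alternating groups in characteristics 2 and 3}, J. Pure Appl. Algebra 224 (2020).

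\bibitem[NT]{NT} G. Navarro and P. H. Tiep, \emph{On irreducible products of characters}, J. Algebra 573 (2021).

\end{thebibliography}

\end{document}
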